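\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
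\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The systolic growth of a nilpotent group is a rational power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the systolic growth of every simply connected nilpotent Lie group with a lattice is equivalent to $r^\delta$ for some rational number $\delta$. The same holds for the systolic growth and the residual girth of its lattices. The exponents are values of finite linear programs. They depend only on the complexified Lie algebra, and take finitely many values in each dimension.

We also show that a lattice can have a larger exponent than the ambient group, and we construct a compactly generated nilpotent locally compact group whose systolic growth has no exponent. Together, these results answer the questions asked by Cornulier on this subject.
\end{abstract}
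\maketitle

\section{Introduction}

\subsection{Background}

Let $H$ be a compactly generated locally compact group, with a word length and a Haar measure. The systole of a subgroup is the least length of its nontrivial elements. The \emph{systolic growth} $\sigma_H(r)$ is the infimum of the covolumes of the cocompact lattices of systole $\ge r$. This function goes back to Gromov \cite{Gro}, who considered discrete groups, where the covolume is the index. We write $f\preceq g$ if $f(r)\le Cg(Cr)+C$ for some constant $C$, and $f\simeq g$ if $f\preceq g\preceq f$.

There are several variants. For a discrete group $\Gamma$, allowing only normal subgroups gives the \emph{residual girth} $\sigma_\Gamma^\lhd$, also called full residual finiteness growth. Requiring all conjugates of the lattice to have systole $\ge r$ gives the \emph{uniform systolic growth} $\sigma^u_H$. If moreover the lattice has to lie in a given lattice $\Gamma$ of $H$, we get a function $\sigma^u_{\Gamma,H}$.

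\subsection{Earlier work in the nilpotent case}

Let $G$ be a simply connected nilpotent Lie group with a lattice $\Gamma$. Let $\g$ be its Lie algebra, $(\g^i)$ the lower central series, and $D=\sum_i\dim\g^i$ the degree of volume growth. Cornulier proved that $\sigma_G\simeq r^D$ if and only if $\g$ is Carnot, and likewise for $\sigma_\Gamma$ \cite{C1}. In \cite{C2} he gave general upper bounds and computed the first non-Carnot examples, one of which has $\sigma_G\simeq r^{D+3/2}$. He then asked the following questions. (References to \cite{C2} follow the version dated April 2017.)
\begin{itemize}
\item Does $\log\sigma_H(r)/\log r$ converge, is the limit rational, and is $\sigma_H$ equivalent to a power of $r$ \cite[Question 1.8]{C2}? Here $H$ is any compactly generated locally compact group of polynomial growth with a lattice, the main cases being $G$ and $\Gamma$. He conjectured that the limit always exists.
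\item Can infinitely many types of systolic growth lie below one polynomial \cite[Question 1.9]{C2}?
\item Is it always true that $\sigma_G\simeq\sigma_\Gamma$, that $\sigma_G\simeq\sigma_G^u$, and that $\sigma^u_G\simeq\sigma^u_{\Gamma,G}$ \cite[Question 1.10]{C2}?
\end{itemize}

The closest work to ours is that of Deng and Ni \cite{DN}. They prove that the systolic growth is a rational power when $\g$ is filiform, with finitely many exponents in each dimension. They also find the optimal polynomial upper bound for all nilpotent groups of a given dimension. For other algebras, they attach to a suitable complete flag two linear programs, which bound the growth from below and from above.

Bou-Rabee and Studenmund \cite{BS} computed the residual girth when the center of $\g$ is the last nonzero term of the lower central series, and gave upper bounds in general.

\subsection{The exact growth}

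Our main result needs no assumption on $\g$.

\begin{thm}\label{t_main}
Let $G$ be a simply connected nilpotent Lie group with a lattice $\Gamma$. There exist rational numbers $D\le\delta_1\le\delta_2\le\delta_3$ such that
\[\sigma_G(r)\simeq r^{\delta_1},\qquad \sigma_\Gamma(r)\simeq r^{\delta_2},\qquad \sigma^\lhd_\Gamma(r)\simeq r^{\delta_3}.\]
They depend only on the complex Lie algebra $\g\otimes\C$, and belong to a finite set depending only on $\dim G$.
\end{thm}

A formula for the exponents is given in Definition \ref{d_delta}. In particular, all lattices of $G$, commensurable or not, have equivalent systolic growth and equivalent residual girth.

Systolic growth is unchanged on passing to a subgroup of finite index, and $\dim G\le D$. With Gromov's theorem on groups of polynomial growth, this gives the following.

\begin{cor}
The systolic growth of every finitely generated group of polynomial growth is equivalent to a rational power of $r$. Among these groups and the simply connected nilpotent Lie groups with a lattice, only finitely many types of systolic growth lie below any given polynomial.
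\end{cor}

\subsection{Precise estimates and counterexamples}

Rationality is the only constraint on the excess $\delta_1-D\ge0$.

\begin{thm}\label{t_spec}
For every rational $h\ge 0$, there is a simply connected nilpotent Lie group $G$ with $\sigma_G(r)\simeq r^{D+h}$.
\end{thm}

All three parts of \cite[Question 1.10]{C2} have a negative answer.

\begin{thm}\label{t_sep}~
\begin{enumerate}
\item\label{sep1} There is a $10$-dimensional $G$ with lattices such that, for each lattice $\Gamma$, we have $\sigma_G\preceq\sigma_G^u\preceq r^{45/2}$ and $r^{23}\preceq\sigma_\Gamma\preceq\sigma^u_{\Gamma,G}$.
\item\label{sep2} There is an $8$-dimensional $G$ with lattices such that, for each lattice $\Gamma$, we have $\sigma_G\simeq\sigma_\Gamma\simeq r^{47/3}$ and $\sigma_G^u\succeq r^{95/6}$.
\end{enumerate}
\end{thm}

\begin{rem}
The lattices giving the upper bound in (\ref{sep1}) are rational, with unbounded denominators. So \cite[Proposition 4.5]{C2}, which computes $\sigma_\Gamma$ from all discrete cocompact subrings of the rational Lie algebra, needs an amendment: the subrings must lie in a fixed $\Z$-form. The computations in \cite{C2} use integral subrings and are unaffected. That proposition is also quoted in \cite{DN} to pass from $G$ to $\Gamma$; our examples are not filiform. We do not use it.
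\end{rem}

The same phenomenon disproves Cornulier's conjecture in the generality in which it was stated. Thus Theorem \ref{t_main} does not extend to locally compact groups.

\begin{thm}\label{t_osc}
There is a compactly generated nilpotent locally compact group $H$, with cocompact lattices, such that $\log\sigma_H(r)/\log r$ does not converge.
\end{thm}

\subsection{Outline of the method}

We first pass to discrete subrings of $\g$, as in \cite{C2}. We then replace $\Z$ by a ring of power series in $t$. A subring over this ring assigns an integer, its logarithmic covolume, to every subspace of $\g$. The exponent is the least average covolume of a finite family of such subrings, subject to Minkowski's inequality holding on average on every subspace. This reduces to a finite linear program (\S\ref{s_exp}). A dual solution gives the lower bound (\S\ref{s_low}).

For the upper bound, we place the subrings of an optimal family at many points of the affine line, and the ball of radius $r$ at infinity. This defines a vector bundle on $\PP^1$. Specializing the coordinate to a large integer gives a subring of $\g$, which has no short vector provided that the bundle has no summand of positive degree (\S\ref{s_up}).

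The core of the paper is the proof that this condition can be met (\S\ref{s_bun}). An argument of Grauert--M\"ulich type \cite{GM} bounds the degrees of the summands, which already gives $\sigma\preceq r^{\delta+\varepsilon}$. To remove $\varepsilon$, we differentiate with respect to the marked points and use a Tannakian group.

Several ingredients have antecedents. Power series subrings, boundary divisors of a normalization, linear programming, and specialization from $\Q[z]$ all appear in \cite{DN}. There, everything is triangular with respect to a complete flag, and short vectors are removed by quantitative nondivergence along automorphisms of $\g$. We use neither flags nor automorphisms in the construction. Testing integrality on arcs is akin to the numerical criterion of \cite{DR}. Our notion of stability is that of Faltings and W\"ustholz \cite{FW}, with lattices in place of filtrations; see \cite{Cnt} for tensor product theorems in such settings. The differentiation argument is inspired by the theory of isomonodromic deformations, as in \cite{LL}.

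\subsection{Open questions}

Our method does not treat the uniform variants, because the union of the conjugates of a ball is far from convex.

\begin{que}
Are $\sigma^u_G$ and $\sigma^u_{\Gamma,G}$ always equivalent to rational powers of $r$? Does $\sigma^u_{\Gamma,G}$ depend on $\Gamma$?
\end{que}

\begin{que}
Which nilpotent Lie algebras satisfy $\delta_1=\delta_2$?
\end{que}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{Dilations}

Let $d=\dim\g$ and let $\g_\Q$ be the $\Q$-span of $\log\Gamma$. Fix a basis $(e_i)$ of $\g_\Q$ such that each $\g^j$ is spanned by basis vectors. We identify $\g$ with $\R^d$, endowed with the sup norm. Let $w_i$ be the largest $j$ with $e_i\in\g^j$, and set $u(r)=\diag(r^{w_i})$.

An additive lattice $\Lambda\subset\g$ has \emph{systole $\ge r$} if $\|u(r)^{-1}v\|\ge1$ for all nonzero $v\in\Lambda$. By Guivarc'h's estimates \cite{Gui}, for large $r$ this agrees up to a constant factor with the notion defined by the word length of $\exp v$.

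Let $W$ be a subspace of $\g_\Q$, or of an extension of scalars of $\g_\Q$. We denote by $\pi_W$ a generator of its top exterior power, and set
\[D(W)=\sum_{j\ge1}\dim(W\cap\g^j).\]
Taking a basis of $W$ compatible with the subspaces $W\cap\g^j$, we see that
\begin{equation}\label{e_weight}
\text{the smallest weight of $u$ occurring in $\pi_W$ is $D(W)$.}
\end{equation}

\subsection{Algebraization of the three growths}

Consider the following finite sets of regular functions of $g\in\GL_d$, all defined over $\Q$:
\begin{itemize}
\item $\F_1$ consists of the coordinates of the vectors $g^{-1}[ge_i,ge_j]$;
\item $\F_2$ consists of $\F_1$ and the entries of $g$;
\item $\F_3$ consists of $\F_2$ and the entries of the matrices $g^{-1}\ad(e_i)g$.
\end{itemize}
Until the end of \S\ref{s_up}, the pair $(\F,\sigma)$ is one of $(\F_1,\sigma_G)$, $(\F_2,\sigma_\Gamma)$, $(\F_3,\sigma_\Gamma^\lhd)$.

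For an integer $N\ge1$, call $\Lambda=g\Z^d$ \emph{$N$-integral} if $N\F(g)\subset\Z$. For $\F_1$ this means $N[\Lambda,\Lambda]\subset\Lambda$. For $\F_2$ it adds the condition $N\Lambda\subset\Z^d$, and for $\F_3$ it further adds $N[\Z^d,\Lambda]\subset\Lambda$. Let $s_N(r)$ be the infimum of the covolumes of the $N$-integral lattices of systole $\ge r$.

\begin{lem}\label{l_dict}
We have $s_N\preceq\sigma$ for some $N$, and $\sigma\preceq s_N$ for all $N$.
\end{lem}
\begin{proof}
We use \cite[Proposition A.1 and Lemma A.4]{C2}. The logarithm of any lattice $\Delta$ of $G$ lies between two sets that are both discrete subrings and logarithms of lattices, with index bounded in terms of $d$. For such sets, the covolumes in $\g$ and in $G$ agree. Hence there is an integer $C=C(d)$ such that the additive span $\Lambda$ of $\log\Delta$ satisfies
\[C\Lambda\subset\log\Delta,\qquad C[\Lambda,\Lambda]\subset\Lambda,\]
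and has the same covolume as $\Delta$ up to a factor $C$.

If $\Delta\subset\Gamma$, then $\Lambda$ has bounded denominators. If $\Delta$ is normal in $\Gamma$, then $\Lambda$ is $\Ad(\Gamma)$-invariant; taking logarithms, it is invariant under a fixed multiple of each $\ad(e_i)$. This proves the first assertion.

Conversely, let $\Lambda$ be $N$-integral. In the third case, the exponential series shows that $\Ad(\Gamma)\Lambda\subset N'^{-1}\Lambda$, with $N'$ independent of $\Lambda$; we then replace $\Lambda$ by the span of $\Ad(\Gamma)\Lambda$. Let $C'$ be a sufficiently divisible integer, independent of $\Lambda$. By the Baker--Campbell--Hausdorff formula, $\exp(C'\Lambda)$ is a lattice of $G$. It lies in $\Gamma$ in the last two cases, and is normal in $\Gamma$ in the third. Systole and covolume have changed by bounded factors.
\end{proof}

\subsection{Systems of lattices over power series}\label{s_sys}

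Let $\kk$ be the algebraic closure of $\Q$ in $\C$, and set $R=\kk[[t]]$ and $K=\kk((t))$. Let $S$ be a finite-dimensional $\kk$-vector space. An \emph{$R$-lattice} is a module $L=\gamma S_R$ with $\gamma\in\GL(S_K)$, where subscripts denote extension of scalars. For a $\kk$-subspace $W\subset S$, define
\[\phi_L(W)=-\ord_t(\gamma^{-1}\pi_W).\]
This is the signed colength of $L\cap W_K$ in $W_R$. It is a bounded function of $W$.

The lattice $L$ induces $R$-lattices on the subspaces, quotients and dual of $S$, and $R$-lattices can be tensored. Call $L$ \emph{split} if it has a basis $(t^{n_i}v_i)$ with $v_i\in S$. Split lattices correspond to $\Z$-filtrations of $S$, so these operations preserve them.

A \emph{system} is a tuple $\sS=(S;L_0,\dots,L_p)$ of $R$-lattices with $L_0$ split. A morphism is a $\kk$-linear map sending each lattice into the corresponding one. Define
\[\deg W=-\sum_{i=0}^p\phi_{L_i}(W).\]
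The degree is additive when passing to a subspace and its quotient. A bijective morphism cannot decrease the degree, and preserves it only if it is an isomorphism. Applied to $W/(W\cap W')\to(W+W')/W'$, this gives
\begin{equation}\label{e_super}
\deg W-\deg(W\cap W')\le\deg(W+W')-\deg W'.
\end{equation}

We call $\sS$ \emph{nonpositive} if $\deg W\le0$ for all $W$, and \emph{semistable} if in addition $\deg S=0$. A nonzero semistable system is \emph{stable} if its proper nonzero subspaces have negative degree. Substituting $t^n$ for $t$ gives a system $\sS^{(n)}$, in which all degrees are multiplied by $n$.

\section{The exponent}\label{s_exp}

Let $E=\g_\Q\otimes\kk$. An $R$-lattice $L=\gamma E_R$ is \emph{admissible} if $\F(\gamma)\subset R$. In the three cases, this means that $L$ is a Lie subring of $E_K$, a Lie subring of $E_R$, or an ideal of $E_R$.

\begin{defn}\label{d_delta}
Let $\delta$ be the infimum of $\frac1n\sum_{i=1}^p\phi_{L_i}(E)$, over all integers $n,p\ge1$ and all admissible $L_1,\dots,L_p$ such that
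\begin{equation}\label{e_constr}
\sum_{i=1}^p\phi_{L_i}(W)\ge nD(W)\quad\text{for every subspace }W\subset E.
\end{equation}
We write $\delta_j$ for its value when $\F=\F_j$.
\end{defn}

By (\ref{e_weight}), condition (\ref{e_constr}) says that the system $(E;L_0,\dots,L_p)$ with $L_0=u(t)^{-n}E_R$ is nonpositive. Clearly $D\le\delta_1\le\delta_2\le\delta_3$. These numbers depend only on the isomorphism class of $E$. By the Nullstellensatz, this class is determined by $\g\otimes\C$.

\begin{prop}\label{p_lp}~
\begin{enumerate}
\item\label{lp1} The infimum $\delta$ is attained. In particular, it is rational.
\item\label{lp2} There are $n\ge1$ and subspaces $W_1,\dots,W_l$ of $E$ with $\sum_jD(W_j)=n\delta$, such that the coordinates of
\[\Psi(g)=(\det g)^n\;g^{-1}\pi_{W_1}\otimes\dots\otimes g^{-1}\pi_{W_l}\]
are integral over the subring $\kk[\F]$ of $\kk[\GL_d]$.
\item\label{lp3} The number $\delta$ lies in a finite set depending only on $d$.
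\end{enumerate}
\end{prop}

\begin{proof}
Embed $\GL_d$ into $\mathbf A^{\F}\times\PP^{d^2}$ by $g\mapsto(\F(g),(1:g))$. Let $X$ be the normalization of the closure of the image. It is proper over $\mathbf A^\F$, and contains $\GL_d$ as a dense open subset. Let $Z$ range over the finitely many prime divisors of $X$ disjoint from $\GL_d$.

Define $-\phi_Z(W)$ as the least order along $Z$ of the coordinates of the map $g\mapsto g^{-1}\pi_W$. These coordinates lie in the finite-dimensional space $V$ spanned by the minors of $g^{-1}$, so $\phi_Z$ takes finitely many values. Consider the dual linear programs
\begin{align}
&\min\sum_Zx_Z\phi_Z(E),&& x_Z\ge0,\quad\sum_Zx_Z\phi_Z(W)\ge D(W)\ \text{ for all }W;\tag{P}\\
&\max\sum_Wy_WD(W),&& y_W\ge0,\quad\sum_Wy_W\phi_Z(W)\le\phi_Z(E)\ \text{ for all }Z.\tag{P$^*$}
\end{align}
Keeping one $W$ for each value of the tuple $(D(W),(\phi_Z(W))_Z)$, we may regard them as finite programs with integer coefficients.

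\smallskip
\emph{The dual program.} Let $y$ be a rational feasible point of (P$^*$), with common denominator $n$. Form $\Psi$ by repeating each $W$ exactly $ny_W$ times. Since $\phi_Z(E)=\ord_Z\det$, the coordinates of $\Psi$ have no pole along any $Z$. They are thus regular on the normal variety $X$, and by properness they are integral over $\kk[\F]$. So if $L=\gamma E_R$ is admissible, then $\Psi(\gamma)$ has coordinates in $R$. That is,
\begin{equation}\label{e_dual}
\sum_Wy_W\phi_L(W)\le\phi_L(E).
\end{equation}
For $L=tE_R$ this reads $\sum y_W\dim W\le d$, so (P$^*$) is bounded. It is feasible, as $y=0$ shows. Hence both programs have rational optimal solutions, with a common value $\delta_0$. Combining (\ref{e_constr}) and (\ref{e_dual}) for an optimal $y$ gives $\delta\ge\delta_0$. To prove (\ref{lp1}) and (\ref{lp2}), it remains to realize the value $\delta_0$ in Definition \ref{d_delta}.

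\smallskip
\emph{The primal program.} Write an optimal solution of (P) as $x_Z=m_Z/n$ with integers $m_Z$ and $n$. Set
\[\lambda(W)=\sum_Z m_Z\phi_Z(W)-nD(W)\in\Z_{\ge0}.\]
Choose a chain $0=U_0\subsetneq\dots\subsetneq U_s=E$ of maximal length with $\lambda(U_j)=0$ for all $j<s$. Then $\lambda(W)\ge1$ whenever $U_{j-1}\subsetneq W\subsetneq U_j$.

Fix $Z$. Choose a smooth affine open subset of $X$ in which the complement of $\GL_d$ is a smooth dense open subset $Z^\circ$ of $Z$, with reduced equation $\varpi=0$. For nonzero $f\in V$, call the restriction of $f\varpi^{-\ord_Zf}$ to $Z^\circ$ the leading coefficient of $f$. The leading coefficients span a finite-dimensional space $\bar V$.

For $\zeta\in Z^\circ(\kk)$, choose $\gamma\in X(R)$ centered at $\zeta$ and transversal to $Z$. Then $\gamma\in\GL_d(K)$, and $L_\zeta=\gamma E_R$ is admissible. The entries of $\gamma^{\pm1}$ have poles of bounded order, so $|\phi_{L_\zeta}(W)|$ is bounded independently of $\zeta$ and $W$. Let $f_W\in\bar V$ be the leading coefficient of a coordinate of least order of $g^{-1}\pi_W$. Then
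\[\phi_{L_\zeta}(W)=\phi_Z(W)\quad\text{whenever }f_W(\zeta)\ne0.\]
As $Z^\circ$ is irreducible, we can choose $\zeta_1,\zeta_2,\dots$ inductively, outside the zeros of the $f_{U_j}$, so that any $\dim\bar V$ of the evaluations at these points are linearly independent on $\bar V$. Each $f_W$ then vanishes at fewer than $\dim\bar V$ of the points.

For each $Z$, take $L_{\zeta_1},\dots,L_{\zeta_q}$, each repeated $m_Z$ times. Add $L_0=u(t)^{-nq}E_R$. The resulting system satisfies $\deg W=-q\lambda(W)+O(1)$ uniformly in $W$ and $q$, and $\deg U_j=-q\lambda(U_j)$ exactly. So for large $q$, we have $\deg W\le0=\deg U_{j-1}$ whenever $U_{j-1}\subset W\subset U_j$. For an arbitrary $W$, (\ref{e_super}) now gives
\[\deg(W\cap U_j)-\deg(W\cap U_{j-1})\le\deg\big((W\cap U_j)+U_{j-1}\big)-\deg U_{j-1}\le0.\]
Summing over $j$ shows that the system is nonpositive. It realizes the value $\delta_0$.

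\smallskip
\emph{Finiteness.} Let $\bar X$ be the normalization of the closure of $\GL_d$ in $\PP^{\#\F}\times\PP^{d^2}$. Let $A$ be the sum of the pullbacks of the two hyperplane classes; it is ample. The number and the degrees of the functions in $\F$ are bounded in terms of $d$. By B\'ezout's theorem, so is $A^{d^2}$.

Write $g=(z_{ij}/z_0)$. The form $z_0\det(z_{ij})$ has degree $d+1$ and vanishes on every $Z$. Intersecting its divisor with $A^{d^2-1}$ gives
\[\sum_Z\ord_Z\big(z_0\det(z_{ij})\big)\le(d+1)A^{d^2}.\]
This bounds, in terms of $d$, the number of divisors $Z$ and the pole orders of the entries of $g^{\pm1}$. It therefore bounds all $|\phi_Z(W)|$. So only finitely many programs (P) occur in dimension $d$.
\end{proof}

\section{The lower bound}\label{s_low}

\begin{prop}\label{p_low}
For every $N$, we have $s_N(r)\succeq r^\delta$.
\end{prop}
\begin{proof}
Take $\Psi$ as in Proposition \ref{p_lp}. Each of its coordinates satisfies a monic equation over $\kk[\F]$. Multiplying the equation by its Galois conjugates, we may assume that its coefficients lie in $\Q[\F]$. For $\tau\in\mathrm{Aut}(\C)$, the conjugate map $\Psi^\tau$ satisfies the same equations.

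Let $\Lambda$ be $N$-integral of systole $\ge r\ge1$. The lattice $u(r)^{-1}\Lambda$ has no nonzero vector of norm $<1$. The matrix $b$ of a Minkowski-reduced basis of this lattice therefore satisfies $\|b^{-1}\|\le C(d)$. Set $g=u(r)b$, so that $\Lambda=g\Z^d$.

For some integer $N'$ independent of $\Lambda$, the coordinates of $N'\Psi(g)$ are algebraic integers, and they are not all zero. Hence there is $\tau\in\mathrm{Aut}(\C)$ with $\|\tau(\Psi(g))\|\ge1/N'$.

Set $a=\tau(g)g^{-1}$. Since $\F(g)\subset\Q$, we have $\F(ag)=\F(g)$. Thus $a$ is an automorphism of $\g\otimes\C$, and $a=1$ in the last two cases. In all cases $\F(a)=\F(1)$. The coordinates of $\Psi^\tau(a)$ are therefore roots of finitely many fixed monic polynomials, so they are bounded.

Moreover, $\Psi^\tau(a)$ is a multiple of $\bigotimes_j\pi_{W_j'}$, where $W'_j=a^{-1}\tau(W_j\otimes\C)$, and $D(W'_j)=D(W_j)$. By (\ref{e_weight}), only weights $\ge n\delta$ occur in it. Letting matrices act on the tensor product, we obtain
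\[1/N'\le\|\Psi^\tau(ag)\|=|\det g|^n\,\|b^{-1}u(r)^{-1}\Psi^\tau(a)\|\le C'|\det g|^nr^{-n\delta},\]
with $C'$ independent of $\Lambda$ and $r$. The covolume of $\Lambda$ is $|\det g|$, which concludes the proof.
\end{proof}

\section{Vector bundles attached to a system}\label{s_bun}

The Lie algebra $\g$ plays no role in this section.

\subsection{The generic bundle}

Let $\sS=(S;L_0,\dots,L_p)$ be a system with $L_i=\gamma_iS_R$, and let $m,q\ge1$. A \emph{configuration} over a field $F\supset\kk$ consists of distinct points $a_{ij}\in F$, for $1\le i\le p$ and $1\le j\le m$, and of local coordinates
\[f_{ij}(z)=\sum_{l=1}^qc_{ijl}(z-a_{ij})^l,\qquad c_{ijl}\in F,\quad c_{ij1}\ne0.\]
It defines a vector bundle $\E$ on $\PP^1_F$ with generic fiber $S\otimes F(z)$. The completed stalk of $\E$ is generated by the columns of $\gamma_i(f_{ij}(z))$ at $a_{ij}$, by those of $\gamma_0(z^{-m})$ at $\infty$, and by $S$ at all other points.

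This construction commutes with subspaces, quotients, duals and tensor products. A subspace $W\subset S$ defines a subbundle of degree $m\deg W$. We write $\E(k)$ for the twist by $k\cdot\infty$. The \emph{generic bundle} is obtained when the $a_{ij}$ and $c_{ijl}$ are independent indeterminates generating $F$ over $\kk$.

\begin{thm}\label{t_van}
Let $\sS$ be nonpositive. For suitable $n,q,m$, the generic bundle $\E$ of $\sS^{(n)}$ satisfies $H^0(\E(-1))=0$.
\end{thm}

\subsection{A bound on the splitting type}

\begin{lem}\label{l_gm}
Let $\mu$ be the maximum of $\deg W/\dim W$ over the nonzero subspaces $W\subset S$. There is a constant $C$, independent of $m$ and $q$, such that every summand $\OO(k)$ of the generic bundle has $k\le m\mu+C$.
\end{lem}
\begin{proof}
Choose $C_0$ with $t^{C_0}S_R\subset L_i\subset t^{-C_0}S_R$ for all $i\ge1$. Write $\E=\bigoplus_{j=1}^s\OO(k_j)$ with $k_1\ge\dots\ge k_s$. Let $l$ be the first index with $k_l-k_{l+1}>2C_0$, where $k_{s+1}=-\infty$. Let $V\subset S\otimes F(z)$ be the generic fiber of the sum of the first $l$ summands. It is the $F(z)$-span of $H^0(\E(-k))$ for every $k$ with $k_{l+1}<k\le k_l$.

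Fix a marked point $a=a_{ij}$, and let $\E'$ be the bundle obtained by omitting the modification at $a$. Then $\E(-C_0\cdot a)\subset\E'\subset\E(C_0\cdot a)$. Multiplying by powers of $z-a$ does not change $F(z)$-spans. So the span of $H^0(\E'(C_0-k_l))$ lies between the spans of $H^0(\E(-k_l))$ and of $H^0(\E(2C_0-k_l))$, and it equals $V$. Now $\E'$ does not involve the indeterminates attached to $a$, so neither does $V$. As this holds for every marked point, $V$ is defined over $\kk(z)$.

Consider the automorphism of $F(z)$ that adds $1$ to $z$ and to all $a_{ij}$, and fixes the $c_{ijl}$. It fixes each $f_{ij}$. It preserves the stalk at $\infty$ because $L_0$ is split. So it preserves $V$. A rational function invariant under $z\mapsto z+1$ is constant, hence $V=W\otimes F(z)$ for some $W\subset S$. Therefore $k_1+\dots+k_l=m\deg W\le ml\mu$, and $k_1\le k_l+2C_0s\le m\mu+2C_0s$.
\end{proof}

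\subsection{The group of a stable system}

\begin{lem}\label{l_tann}
Let $\sS$ be stable. There is a connected reductive group $M\subset\GL(S)$, irreducible on $S$, with the following properties.
\begin{enumerate}
\item All the $\gamma_i$ can be chosen in $M(K)$.
\item The lattices $A_i=\Ad(\gamma_i)\mk m_R$ make the Lie algebra $\mk m$ of $M$ a semistable system, whose subspaces of degree zero are ideals.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the category of semistable systems with $p+1$ lattices. For a morphism $f\colon T\to T'$ we have
\[0\le\deg(T/\ker f)\le\deg(\operatorname{im}f)\le0.\]
So $T/\ker f\to\operatorname{im}f$ is an isomorphism of systems, and the kernel and cokernel are semistable. The category is thus abelian, and each functor $T\mapsto L_i(T)$ is exact. The subobjects of $T$ are its subspaces of degree zero.

The category is clearly closed under duals. It is also closed under tensor products. Indeed, by Lemma \ref{l_gm}, the summands of the generic bundle of $T\otimes T'$ have degrees bounded above independently of $m$. So for each $W\subset T\otimes T'$, the number $m\deg W$ is bounded above, which forces $\deg W\le0$.

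With the forgetful functor, we get a neutral Tannakian category over $\kk$. By \cite[Theorem 2.11]{DM}, the tensor subcategory generated by $\sS$ is the category of representations of an algebraic group $M\subset\GL(S)$. By stability, $S$ is irreducible.

The functor $T\mapsto L_i(T)$ is a fiber functor over $R$. By \cite[Theorem 3.2]{DM}, its isomorphisms with $T\mapsto T_R$ form an $M$-torsor over $R$. This torsor has a section by Hensel's lemma. A section is an element $\gamma_i\in M(K)$ such that $L_i(T)=\gamma_iT_R$ for every representation $T$. This proves (1). Taking $T=\mk m$ proves (2).

If $M$ acts on $T$ through a finite group, then $L_i(T)=T_R$ for all $i$. So $T$ is a sum of unit objects, and $M$ acts trivially. Hence $M$ is connected. It is reductive because it has a faithful irreducible representation.
\end{proof}

\subsection{Triviality of the generic bundle}

\begin{prop}\label{p_triv}
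Let $\sS$ be stable and let $n$ be sufficiently divisible. For all large enough $q$ and $m$, the generic bundle of $\sS^{(n)}$ is trivial.
\end{prop}
\begin{proof}
Let $\tilde M$ be the product of the connected center of $M$ and the simply connected cover of its derived group. The map $\tilde M\to M$ is finite and onto, and every finite extension of $K$ is of the form $\kk((t^{1/n}))$. So for $n$ sufficiently divisible, all $\gamma_i(t^n)$ lift to $\tilde M(K)$. The conclusions of Lemma \ref{l_tann} remain true after this substitution. We therefore rename $\sS^{(n)}$ as $\sS$, and assume that the $\gamma_i$ lift.

Let $\E$ be the generic bundle of $S$, and let $\A\subset\mathrm{End}(\E)$ be that of $\mk m$. A dot denotes $d/dt$. Take $q$ at least the pole order of each $\gamma_i^{-1}\dot\gamma_i\in\mk m_K$. We first show that $H^0(\A(-2))=0$ for large $m$. Let $y$ be a section of $\A(-2)$.

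\smallskip
\emph{Step 1: moving a marked point.} Since $\E$ is a sum of line bundles, there is a matrix $B$ over $F(z)$ whose columns generate $\E$ on the affine line, and such that those of $B\diag(z^{k_j})$ generate $\E$ at $\infty$. Fix a marked point $a=a_{ij}$ and write $f=f_{ij}$. Let $\partial$ be the partial derivative of $F$ with respect to one of $a_{ij},c_{ij1},\dots,c_{ijq}$, extended by $\partial z=0$. Set $Y=(\partial B)B^{-1}$. This matrix is unchanged if $B$ is replaced by $B\diag(z^{k_j})$, and it has no pole at the finite unmarked points.

At a marked point or at $\infty$, the generating matrix has the form $\gamma b$. Here $\gamma$ is the matrix used to define $\E$ at that point, and $b$ is regular and invertible. The derivation $\partial$ preserves the completed local ring, so
\[Y-(\partial\gamma)\gamma^{-1}=\gamma(\partial b)b^{-1}\gamma^{-1}\]
is a local section of $\mathrm{End}(\E)$. We have $\partial\gamma=0$ except at $a$, where $\partial\gamma=\partial f\cdot\dot\gamma_i(f)$. Hence the form $\tr(yY)\,dz$ is regular on $\PP^1\smallsetminus\{a\}$. The residue theorem gives
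\[\operatorname{Res}_{a}\big(\partial f\cdot\psi\,dz\big)=0,\qquad\text{where }\ \psi=\tr\big(y\,\dot\gamma_i(f)\gamma_i(f)^{-1}\big).\]
The function $\psi$ has a pole of order at most $q$ at $a$. As $\partial$ varies, the polynomials $\partial f$ are $-df/dz$ and the $(z-a)^l$ with $1\le l\le q$. They span all polynomials of degree $\le q$. So $\psi$ is regular at $a$.

Define a second system on $\mk m$ by $A_0^\flat=A_0$ and
\[A_i^\flat=\{x\in A_i:\tr(x\dot\gamma_i\gamma_i^{-1})\in R\}\qquad(i\ge1).\]
Let $\deg^\flat$ be its degree function and $\A^\flat$ its generic bundle. We have shown that $y$ is a section of $\A^\flat(-2)$.

\smallskip
\emph{Step 2: vanishing of $y$.} We have $\deg^\flat\le\deg\le0$ on all subspaces of $\mk m$. Let $U$ be maximal with $\deg^\flat U=0$. In the quotient of the second system by $U$, all nonzero subspaces have negative degree. By Lemma \ref{l_gm}, its generic bundle has no nonzero section when $m$ is large. So $y\in U\otimes F(z)$.

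Since $\deg U=\deg^\flat U=0$, the subspace $U$ is an ideal, and
\[A_i^\flat\cap U_K=A_i\cap U_K=\Ad(\gamma_i)U_R.\]
Thus $\tr(x\gamma_i^{-1}\dot\gamma_i)\in R$ for all $x\in U$ and $i\ge1$.

The center of $\mk m$ consists of scalars, so the trace form is nondegenerate on every ideal. Hence $\mk m=U\oplus U^\perp$ and $[U,U^\perp]=0$, and the $U$-component of $\gamma_i^{-1}\dot\gamma_i$ lies in $U_R$. Set $\rho=\Ad(\gamma_i)|_{U_K}$. Then $\rho^{-1}\dot\rho=\ad(\gamma_i^{-1}\dot\gamma_i)|_{U_K}$ has entries in $R$. Differentiation increases the order of a pole, so neither $\rho$ nor $\rho^{-1}$ has a pole. Therefore $A_i\cap U_K=U_R$ for all $i\ge1$.

The remaining lattice $A_0\cap U_K$ is split, with a basis $(t^{n_j}v_j)$. The line $\kk v_j$ has degree $-n_j\le0$, and $\sum n_j=-\deg U=0$. So all $n_j$ vanish, and the subbundle of $\A$ defined by $U$ is trivial. Its twist by $-2$ has no nonzero section, hence $y=0$.

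\smallskip
\emph{Step 3: conclusion.} Extend scalars along an embedding of $F$ into $\C$. The lifts of the $\gamma_i$ glue to a principal $\tilde M$-bundle on $\PP^1_\C$ \cite{BL}, to which $\E$ and $\A$ are associated. By Grothendieck's theorem \cite{Gk}, this bundle is induced from $\OO(1)$ by a cocharacter $\chi$ of a maximal torus of $\tilde M$. For each root $\beta$, the bundle $\A$ has a summand $\OO(\langle\beta,\chi\rangle)$. Since $H^0(\A(-2))=0$, we get $\langle\beta,\chi\rangle\le1$.

The component of $\chi$ in the simply connected factor lies in the coroot lattice. Suppose that it is nonzero, and write it as a sum $\beta_1^\vee+\dots+\beta_l^\vee$ of coroots with $l$ minimal. Then $\langle\beta_1,\beta_j^\vee\rangle\ge0$ for all $j$, as otherwise $\beta_1^\vee+\beta_j^\vee$ would be a coroot or zero. So $\langle\beta_1,\chi\rangle\ge2$, a contradiction.

Hence $\chi$ is central, and it acts on $S$ by scalars. All summands of $\E$ therefore have the same degree. This degree is zero because $\deg S=0$.
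\end{proof}

\begin{proof}[Proof of Theorem \ref{t_van}]
Take a maximal chain $0=U_0\subsetneq\dots\subsetneq U_s$ of subspaces of degree zero. The systems $U_j/U_{j-1}$ are stable, and all nonzero subspaces of $S/U_s$ have negative degree. Choose $n$ sufficiently divisible, and then $q$ and $m$ large. By Proposition \ref{p_triv}, the bundles of the $U_j/U_{j-1}$ are trivial. By Lemma \ref{l_gm}, the summands of the bundle of $S/U_s$ have negative degree. So $\E(-1)$ is an iterated extension of bundles without nonzero sections.
\end{proof}

\section{The upper bound}\label{s_up}

\begin{prop}\label{p_up}
For some $N$, we have $s_N(r)\preceq r^\delta$.
\end{prop}
\begin{proof}
Let $(n;L_1,\dots,L_p)$ attain the infimum in Definition \ref{d_delta}. Truncating power series, we find bases of the $L_i$ with entries in $k[t,t^{-1}]$, where $k$ is a Galois number field. Replace the family by the family of all conjugates $L_i^\tau$, indexed by the pairs $(i,\tau)$ with $\tau\in\mathrm{Gal}(k/\Q)$, and multiply $n$ by $[k:\Q]$. The new family is still admissible and optimal, since $\F$ and $D(\cdot)$ are Galois-invariant.

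The system obtained by adding $L_0=u(t)^{-n}E_R$ is nonpositive. Replacing $t$ by a power of $t$, and changing $n$ accordingly, preserves all these properties. By Theorem \ref{t_van}, we may thus assume that the generic bundle satisfies $H^0(\E(-1))=0$ for some $m$ and $q$. By semicontinuity, the same holds on a nonempty Zariski open set of configurations over $\kk$.

Consider the configurations with coefficients in $k$ in which the data indexed by $(i,\tau,j)$ are the $\tau$-conjugates of those indexed by $(i,1,j)$. They are Zariski dense, by the linear independence of the automorphisms of $k$. So one of them satisfies $H^0(\E(-1))=0$. Its bundle is Galois-invariant, and descends to a bundle on $\PP^1_\Q$ with generic fiber $\g_\Q\otimes\Q(z)$. Setting $e=mn$, we have
\[\E\cong\bigoplus_{j=1}^d\OO(k_j),\qquad k_j\le0,\qquad\sum_jk_j=e(D-\delta).\]
The splitting provides $B\in\GL_d(\Q(z))$ whose columns generate $\E$ on the affine line, and such that
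\[u(z^e)^{-1}B(z)=b(z)\diag(z^{-k_j}),\]
where $b$ is regular and invertible at $\infty$.

The lattice $E_R$ and all the $L_i^\tau$ are admissible. So for $f\in\F$, the rational function $f(B(z))$ has no finite pole, and belongs to $\Q[z]$. Let $N$ be a common denominator of the coefficients of these polynomials.

For every large integer $z$, the lattice $\Lambda_z=B(z)\Z^d$ is then $N$-integral. Since $k_j\le0$ and $b(z)$ tends to an invertible matrix, the nonzero vectors of $u(z^e)^{-1}\Lambda_z$ are bounded away from $0$. So $\Lambda_z$ has systole at least a constant times $z^e$. Its covolume is $O(z^{eD-\sum k_j})=O(z^{e\delta})$. As $s_N$ is nondecreasing, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Lemma \ref{l_dict} and Propositions \ref{p_low} and \ref{p_up} give $\sigma\simeq r^\delta$ in each of the three cases. The assertions on the exponents were proved in \S\ref{s_exp}.
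\end{proof}

\section{Precise estimates}

The lower bounds of this section follow the triangular method of \cite{C2}. By \cite[Proposition 4.3]{C2}, $\sigma_G$ and $\sigma^u_G$ can be computed from discrete cocompact subrings of $\g$, which we simply call subrings. By Lemma \ref{l_dict}, $\sigma_\Gamma$ can be computed from subrings contained in $\Z^d$. We write $\gtrsim$ and $\lesssim$ for inequalities up to a constant factor independent of $r\ge1$ and of the subring.

If $\Lambda$ has systole $\ge r$ and meets a fixed subspace $W$ in a lattice, then Minkowski's theorem shows that this lattice has covolume $\gtrsim r^{D(W)}$. Lie algebras are described by their nonzero brackets.

\subsection{Central products of two filiform algebras}\label{s_fam}

For $c>k\ge3$, let $\g(c,k)$ have basis $a,b_1,\dots,b_c,y,x_1,\dots,x_{k-1}$. Writing $x_k=b_c$, the brackets are
\[[a,b_i]=b_{i+1}\quad(i<c),\qquad[y,x_j]=x_{j+1}\quad(j<k).\]
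The Dehn functions of such central products are studied in \cite{LPT}. Here $D=2+\binom{c+1}2+\binom k2$. Theorem \ref{t_spec} follows from the next proposition, together with the abelian case for $h=0$.

\begin{prop}\label{p_fam}
The group with Lie algebra $\g(c,k)$ has systolic growth $\simeq r^{D+2c/k-2}$.
\end{prop}
\begin{proof}
The centralizer of $\g^2$ is the abelian ideal $\mk a$ spanned by the $b_i$ and the $x_j$. The centralizer of $\g^{c-1}$ is $\mk h=\mk a+\R y$. The center of $\mk h$ is the span $\mk b$ of the $b_i$. The ideals $\mk b\cap\g^i$, $\mk b+\g^j$, $\mk a$ and $\mk h$ are therefore rational for every rational structure. They form the complete flag associated with the ordered basis $b_c,\dots,b_1,x_{k-1},\dots,x_1,y,a$.

Hence every subring $\Lambda$ has a triangular basis $\tilde b_i,\tilde x_j,\tilde y,\tilde a$, with positive diagonal entries $\beta_i,\xi_j,\eta,\alpha$. Set $\xi_k=\beta_c$. The brackets $[\tilde a,\tilde b_i]$ and $[\tilde y,\tilde x_j]$ show that
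\begin{equation}\label{e_int}
\alpha\beta_i/\beta_{i+1}\quad\text{and}\quad\eta\xi_j/\xi_{j+1}\quad\text{are positive integers.}
\end{equation}

Suppose that $\Lambda$ has systole $\ge r$ and covolume $V$. Define
\[T=r^{-\binom{c+1}2}\beta_1\cdots\beta_c,\qquad X=r^{-\binom k2}\xi_1\cdots\xi_{k-1},\qquad\kappa_l=\tbinom l2^{-1}.\]
Minkowski's theorem gives $\beta_c\gtrsim r^c$, $T\gtrsim1$ and $TX\gtrsim1$. By (\ref{e_int}), we have $\alpha^{c-i}\beta_i\ge\beta_c$ and $\eta^{k-j}\xi_j\ge\beta_c$. Multiplying over $i$, and over $j$, we get
\begin{equation}\label{e_alpha}
\alpha\gtrsim rT^{-\kappa_c},\qquad\eta\gtrsim r^{2c/k-1}X^{-\kappa_k}.
\end{equation}
Since $V=r^{D-2}\alpha\eta TX$, it follows that
\begin{equation}\label{e_V}
V\gtrsim r^{D+2c/k-2}(TX)^{1-\kappa_k}T^{\kappa_k-\kappa_c}\gtrsim r^{D+2c/k-2}\,T^{\kappa_k-\kappa_c}.
\end{equation}
As $\kappa_k>\kappa_c$, this proves the lower bound.

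For the upper bound, let $r=n^k$ and $s=n^{c-k}$ with $n$ a positive integer. The vectors $ra$, $r^ib_i$, $rs^2y$ and $r^js^{2j-k}x_j$ span a subring of covolume $r^Ds^2=r^{D+2c/k-2}$. Let $\Lambda$ be its image under the automorphism $\exp(rs\ad y)$, which fixes $a$, $y$ and the $b_i$. To see that $\Lambda$ has systole $\gtrsim r$, it is enough to bound from below the nonzero vectors in the projection of $u(r)^{-1}\Lambda$ to the coordinates $x_1,\dots,x_{k-1}$.

This projection is $\exp(sJ)\diag(s^{2j-k})\Z^{k-1}$, where $J$ is the shift $x_j\mapsto x_{j+1}$. The matrix $\exp(sJ)\diag(s^{2j-k})$ is the image of
\[\begin{pmatrix}1&0\\s&1\end{pmatrix}\begin{pmatrix}1/s&0\\0&s\end{pmatrix}=\begin{pmatrix}1&1/s\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&s\end{pmatrix}\]
under a fixed $(k-1)$-dimensional representation of $\SL_2$ defined over $\Q$. On the right-hand side, the first factor is bounded. The second lies in $\SL_2(\Z)$, so its image has bounded denominators. This gives the required bound.
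\end{proof}

\subsection{The uniform systolic growth can be larger}

\begin{proof}[Proof of Theorem \ref{t_sep}(\ref{sep2})]
Take $\g(4,3)$, which has dimension $8$ and $D=15$. The subrings constructed above lie in $\frac12\Z^8$. So $\sigma_G\simeq\sigma_\Gamma\simeq r^{47/3}$ for the lattices $\Gamma$ in this rational structure, and hence for all lattices by Theorem \ref{t_main}.

Suppose that all conjugates of a subring $\Lambda$ have systole $\ge r$. For a suitable real $\lambda$, the automorphism $\exp(\lambda\ad y)$ maps $\tilde x_1$ into $\xi_1x_1+\mk b$, and it fixes $\mk b$ pointwise. Minkowski's theorem in $\R x_1+\mk b$ then gives $\xi_1T\gtrsim r$. Using (\ref{e_int}) and (\ref{e_alpha}), we obtain
\[V=\alpha\cdot r^{10}T\xi_1\cdot\eta\xi_2\gtrsim r^{16}T^{-1/6}.\]
On the other hand, $V\gtrsim r^{47/3}T^{1/6}$ by (\ref{e_V}). Multiplying the two estimates gives $V\gtrsim r^{95/6}$.
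\end{proof}

\subsection{A lattice can grow faster than the ambient group}

\begin{proof}[Proof of Theorem \ref{t_sep}(\ref{sep1})]
Let $\g$ have basis $a,b_1,\dots,b_5,y,x,v,w$ and brackets
\[[a,b_i]=b_{i+1}\quad(i<5),\qquad[y,x]=w,\qquad[y,v]=b_5.\]
For $r=n^2$ with $n$ a positive integer, the vectors
\[n^2a,\quad n^{2i}b_i,\quad n^5y,\quad n^{-1}x+n^2v,\quad n^5v,\quad n^4w+n^7b_5\]
span a subring $\Lambda$ of covolume $n^{45}=r^{45/2}$.

For integers $p,q$, the vector $p(n^{-1}x+n^2v)+qn^5v$ has norm $<r$ only if $p=-qn^3$ and $|p|<n^3$, that is, only if $p=q=0$. It follows that each element of $\Lambda\cap(\g^i\smallsetminus\g^{i+1})$ has an image of norm $\ge r^i$ in $\g^i/\g^{i+1}$. Conjugation does not change this image. Hence $\sigma_G^u\preceq r^{45/2}$.

Now let $\Lambda\subset\Z^{10}$ be a subring of systole $\ge r$. Take a triangular basis with respect to the order $b_5,w,b_4,\dots,b_1,v,x,y,a$. Its diagonal entries $\beta_5,\omega,\beta_4,\dots,\beta_1,\nu,\xi,\eta,\alpha$ can be taken to be positive integers; in particular $\xi\ge1$. Taking brackets gives $\eta\nu\ge\beta_5$ and $\alpha\beta_i\ge\beta_{i+1}$. So $\alpha^{10}P\ge\beta_5^5$, where $P=\beta_1\cdots\beta_5$.

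By Minkowski's theorem, $\beta_5\gtrsim r^5$, $\beta_5\omega\gtrsim r^7$ and $P\omega\gtrsim r^{17}$. The covolume of $\Lambda$ is therefore
\[\alpha P\omega\,\xi\,\eta\nu\ \ge\ (P\omega)^{9/10}(\beta_5\omega)^{1/10}\beta_5^{7/5}\ \gtrsim\ r^{23}.\]
Thus $\sigma_\Gamma\succeq r^{23}$ for one lattice, and hence for all lattices by Theorem \ref{t_main}.
\end{proof}

\subsection{A locally compact group with no exponent}

We use a profinite central extension to allow denominators only at a very sparse set of primes.

\begin{proof}[Proof of Theorem \ref{t_osc}]
Let $G$ have Lie algebra $\g(22,4)$. We view the coordinates on $\g$ as functions on $G$ through the logarithm. Let $G'$ be the closed cocompact subgroup on which the coordinates along $a,b_1,y,x_1$ are integers. Set
\[\omega(g,g')=y(g)x_1(g')-x_1(g)y(g'),\]
so that $x_2(gg')=x_2(g)+x_2(g')+\frac12\omega(g,g')$.

Choose primes $p_1<p_2<\cdots$ with $p_{i+1}>\exp(r_i)$, where $r_i=\exp(p_1\cdots p_i)$. Let $\theta\in\hat\Z=\prod_p\Z_p$ have component $p^4$ at each of these primes $p$, and component $1$ at the others. Define $H=G'\times\hat\Z$ with the law
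\[(g,s)(g',s')=\big(gg',\,s+s'+\theta\,\omega(g,g')\big).\]
This is a compactly generated nilpotent locally compact group. The projection $H\to G$ is proper with cocompact image, hence is a quasi-isometry. It is injective on every lattice, because $\hat\Z$ is compact and torsion-free. It maps lattices to lattices, and multiplies their covolumes by a constant.

\smallskip
\emph{Small values.} For $r=p_i$, consider the vectors
\[ra,\quad r^jb_j,\quad r^{13}y,\quad rx_1,\quad v_1=r^{-4}x_2+r^3x_3,\quad v_2=r^9x_3+r^{16}b_{22}.\]
They span a subring $\Lambda$, since $[r^{13}y,v_1]=v_2$, $[r^{13}y,v_2]=r^{22}b_{22}$ and
\[[r^{13}y,rx_1]=r^{18}v_1-r^{12}v_2+r^{28}b_{22}.\]
Its covolume is $r^{273}$. Its systole is $\ge r$: if $lv_1+l'v_2$ satisfies $|x_2|<r^2$ and $|x_3|<r^3$, then $|l|<r^6$ and $l=-l'r^6$, so $l=l'=0$.

For a fixed sufficiently divisible $C$, the set $\exp(C\Lambda)$ is a lattice in $G'$. On this lattice, $x_2$ takes values in $p_i^{-4}\Z$. So $g\mapsto(g,2x_2(g)\theta)$ is a well-defined homomorphism that lifts it to a cocompact lattice of $H$. Hence $\liminf\log\sigma_H(r)/\log r\le273$.

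\smallskip
\emph{Large values.} Consider any lattice of $H$, and write it as $\{(g,s(g)):g\in\Delta\}$ with $\Delta\subset G'$. The functions $x_2$ and $s$ are additive on $\Delta\cap[G,G]$. On commutators, $x_2$ is an integer and $s=2x_2\theta$. Since $[\Delta,\Delta]$ has finite index in $\Delta\cap[G,G]$, we deduce that
\begin{equation}\label{e_den}
x_2(g)\in\Q\quad\text{and}\quad 2x_2(g)\theta\in\hat\Z\qquad\text{for all }g\in\Delta\cap[G,G].
\end{equation}

Suppose that the lattice has systole $\ge r=r_i$ and covolume $\le r^{274}$. As in the proof of Lemma \ref{l_dict}, $\log\Delta$ contains a subring $\Lambda$ of comparable covolume $V$ and of systole $\gtrsim r$. We use the notation of \S\ref{s_fam}. Since $\Delta\subset G'$, the numbers $\alpha,\eta,\xi_1,\beta_1$ are positive integers. Minkowski's theorem gives $\beta_2\cdots\beta_{22}\gtrsim r^{252}$, and (\ref{e_int}) gives $\eta\xi_3\gtrsim r^{22}$. Thus
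\begin{equation}\label{e_274}
V\gtrsim r^{274}\,\xi_1\beta_1\xi_2.
\end{equation}

We now bound the denominator of $\beta_1\xi_2$. From $TX\gtrsim1$ we get $\eta\lesssim V$. Hence $\xi_2\ge\beta_{22}\eta^{-2}\gtrsim V^{-2}$, and then $\xi_1\lesssim V^3$ by (\ref{e_274}). So the integer $l=\eta\xi_1/\xi_2$ is $\lesssim V^6$, and it is less than $p_{i+1}$ for large $i$. The denominator of $\beta_1\xi_2$ divides $l$.

The $b_1$-coordinate $m$ of $\tilde x_2$ is an integer. The vector $\beta_1\tilde x_2-m\tilde b_1$ lies in $\Lambda\cap\g^2$, and its $x_2$-coordinate is $\beta_1\xi_2$. By (\ref{e_den}) and the bound on $l$, the denominator of $\beta_1\xi_2$ divides $2(p_1\cdots p_i)^4=2(\log r)^4$. So (\ref{e_274}) gives $V\gtrsim r^{274}(\log r)^{-4}$. Hence $\limsup\log\sigma_H(r)/\log r\ge274$.
\end{proof}

\end{document}
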